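\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[british]{babel}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Ungauged Matrix Quantum Mechanics at Low Temperature]{Low-Temperature Free Energy of Ungauged Matrix Quantum Mechanics via Dyson-Schwinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

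\begin{abstract}
We prove that the planar free energy of ungauged matrix quantum mechanics is, at low temperature, that of an ideal gas of the lowest adjoint states. This is the formula proposed by Maldacena and Milekhin. We obtain it with its exact prefactor, with $N\to\infty$ taken first, for any number of bosonic matrices with a uniformly convex polynomial potential at arbitrary coupling, and for massive Yang-Mills potentials at weak coupling. The proof combines a Ward identity and the KMS condition with a closed linear equation for the gradient of the thermal kernel. For one matrix with a one-cut potential, we also determine the limit of the whole spectrum at bounded excitation energy, in all representations. In particular, we prove the Marchesini-Onofri equation.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

The quantum mechanics of large hermitian matrices is among the simplest settings for the duality between gauge fields and strings. Its $U(N)$ symmetry can be treated in two ways. The \emph{gauged} model keeps only the invariant states, the \emph{singlets}; for one matrix it reduces to free fermions \cite{BIPZ}. The \emph{ungauged} model keeps all states, and its thermodynamics is unsolved even for one matrix. The additional states describe vortices on random surfaces \cite{GK} and folded strings \cite{Mal}. Their study began in 1980, when Marchesini and Onofri \cite{MO} gave a formal derivation of an integral equation for the energies in the adjoint representation.

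An adjoint level has multiplicity $N^2-1$, so it can contribute to the planar free energy. In their work on the D0-brane model, Maldacena and Milekhin \cite{MM} proposed that the lowest such level accounts for the leading difference between the two theories at low temperature:
\begin{equation}\label{MM}
 \log Z_{\rm ungauged}-\log Z_{\rm gauged}\approx n_{\rm adj}\,N^2e^{-\beta\Delta_{\rm adj}} .
\end{equation}
Here $\Delta_{\rm adj}$ is the adjoint gap and $n_{\rm adj}$ is the number of multiplets at that energy. Monte Carlo simulations of bosonic and supersymmetric models support this law \cite{BHRV,Pat}. For one matrix, it is the first term of the low-temperature expansions of Cho, Gabai, Sandor and Yin \cite{CGSY} and of Klebanov, Lin, Meshcheriakov and Yeh \cite{KLMY}, which agree with bootstrap bounds. To our knowledge, \eqref{MM} has not been proved for an interacting model.

The difficulty is the order of the limits. An expansion in Boltzmann weights, sector by sector, describes $\beta\to\infty$ at fixed $N$. In the planar limit at fixed $\beta$, the thermal state contains of order $N^2$ excitations, and every fixed sector has vanishing probability. One has to exclude that a macroscopic number of excitations lowers the free energy collectively.

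We consider $d$ hermitian $N\times N$ matrices $X=(X_1,\dots,X_d)$, with $|X|^2=\sum_i\Tr X_i^2$, and the \emph{Hamiltonian}
\begin{equation}\label{model}
 H=-\frac1{2N}\nabla_X^2+N\Tr V(X),\qquad V=V_0-g\sum_{i<j}[X_i,X_j]^2 .
\end{equation}
Here $V_0$ is a self-adjoint noncommutative polynomial. We call it \emph{uniformly convex} if $\Hess\Tr V_0\ge m^2$ for some $m>0$ and all $N$. Examples are $\frac{m^2}2\sum_iX_i^2+\lambda\sum_iX_i^4+\lambda'(\sum_iX_i^2)^2$ with arbitrary $\lambda,\lambda'\ge0$. Let $E_0$ be the ground state energy, and define the \emph{partition function}
\[
 Z_N(\beta)=\Tr e^{-\beta(H-E_0)} .
\]
Let $Z_N^{\rm s}(\beta)$ be the same trace over the singlets. Let $\Delta_{N,1}\le\Delta_{N,2}\le\dots$ be the eigenvalues of $H-E_0$ in the adjoint sector, listed once for each multiplet. Our main result is the following.

\begin{theorem}\label{th:main}
Let $V_0$ be uniformly convex. There is $g_0>0$ such that, for $0\le g\le g_0$,
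\begin{equation}\label{main}
 \lim_{\beta\to\infty}\ \limsup_{N\to\infty}\ \bigg|\frac{\log Z_N(\beta)}{N^2\sum_{k=1}^de^{-\beta\Delta_{N,k}}}-1\bigg|=0 .
\end{equation}
For large $\beta$, $Z^{\rm s}_N(\beta)$ is bounded in $N$, so \eqref{main} also holds for $\log(Z_N/Z_N^{\rm s})$. If $\Tr V$ is invariant under permutations and sign changes of the $X_i$, the sum can be replaced by $d\,e^{-\beta\Delta_{N,1}}$.
\end{theorem}

\begin{remark}
The convex interaction may be arbitrarily strong, and the singlet gap may lie below the adjoint gap. The massless and supersymmetric Yang-Mills models, including the D0-brane model itself, are not covered.
\end{remark}

For $d=1$ we also find the levels. Let $V$ be a real polynomial tending to $+\infty$, not necessarily convex. Define the \emph{Fermi level} $e_F$ by requiring that $\rho=\frac1\pi\sqrt{2(e_F-V)_+}$ has mass one. We call $V$ \emph{one-cut} if $I=\{V\le e_F\}$ is an interval, $V<e_F$ in its interior and $V'\neq0$ at its endpoints. The \emph{Marchesini-Onofri operator} on $L^2(\rho)$ and the \emph{singlet frequency} are
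\begin{equation}\label{MOop}
 Lf(x)=\mathrm{p.v.}\!\int_I\frac{f(x)-f(y)}{(x-y)^2}\,\rho(y)\,dy,\qquad
 \omega=\pi^2\Big(\int_I\frac{dx}{\rho(x)}\Big)^{-1}.
\end{equation}
We will see that $L$ has discrete spectrum $0=\varepsilon_0<\varepsilon_1\le\varepsilon_2\le\dots$. For partitions $\alpha,\alpha'$ of $n\ge0$, let $[\alpha,\alpha']$ be the representation of $U(N)$ with highest weight $(\alpha_1,\alpha_2,\dots,-\alpha'_2,-\alpha_1')$.

\begin{theorem}\label{th:MO}
Let $d=1$ and let $V$ be one-cut. For every $k$, the $k$-th level of $H-E_0$ in the sector $[\alpha,\alpha']$ converges, as $N\to\infty$, to the $k$-th smallest exponent $E$ in
\begin{equation}\label{char}
 \sum_Ee^{-tE}=(s_\alpha*s_{\alpha'})\big(e^{-t\varepsilon_1},e^{-t\varepsilon_2},\dots\big)\prod_{j\ge1}\frac1{1-e^{-t\omega j}},
\end{equation}
where $*$ is the Kronecker product of Schur functions. For every $\Lambda$ there is $n_\Lambda$ such that, for large $N$, all levels below $\Lambda$ belong to sectors with $n\le n_\Lambda$.
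\end{theorem}

The case $n=1$ is the claim of \cite{MO}. The additivity of the energies for $n\geq2$ was also expected \cite{KLM,KLMY}. Together, the two theorems give an explicit law.

\begin{corollary}\label{cor}
For one matrix with a uniformly convex polynomial potential,
\[
\lim_{\beta\to\infty}\limsup_{N\to\infty}\big|N^{-2}e^{\beta\varepsilon_1}\log Z_N(\beta)-1\big|=0 .
\]
\end{corollary}

In Sec.~\ref{sec:setup} we use a Ward identity to describe the lowest adjoint states. In Sec.~\ref{sec:dse} we write the thermal energy as the squared norm of a vector field which satisfies a closed linear equation. Convexity shows that this field is determined by its negative frequencies, and the KMS condition computes them. We solve the equation in Sec.~\ref{sec:gas}. Theorem~\ref{th:MO} is proved in Sec.~\ref{sec:one}, which is independent of the preceding sections. Cross checks and open questions follow in Secs.~\ref{sec:checks} and \ref{sec:out}. Two technical proofs are placed in the appendices.

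\section{The Setup}\label{sec:setup}

We first replace the polynomial potential by one with bounded Hessian. We then pass to the ground state representation, in which all estimates are independent of the dimension.

\subsection{Regular Potentials}
Put $x=\sqrt N X\in\R^D$, where $D=dN^2$. Then $H=-\frac12\nabla^2+\cV$ with $\cV(x)=N\Tr V(x/\sqrt N)$.

\begin{definition}
A smooth, conjugation invariant function $\cV$ on $\R^D$ is \emph{regular}, with constants $0<\kappa\le K$, if $\kappa^2\le\Hess\cV\le K^2$ and each higher derivative of $\cV$ is bounded.
\end{definition}

\begin{proposition}\label{prop:red}
Let $V_0$ be uniformly convex. There are $g_0,\kappa,K>0$ such that, for $0\le g\le g_0$, there exist regular potentials $\tilde\cV_N$ with constants $\kappa,K$ and
\[
 \log Z_N(\beta)-\log\tilde Z_N(\beta)\to0,\qquad
 \Delta_{N,k}-\tilde\Delta_{N,k}\to0,\qquad
 Z^{\rm s}_N(\beta)\le(1+o(1))\tilde Z^{\rm s}_N(\beta)
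\]
for fixed $\beta\ge1$ and $k\le d$. Every signed permutation of the $X_i$ which preserves $\Tr V$ also preserves $\tilde\cV_N$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:red}.
\end{proof}

Until the end of Sec.~\ref{sec:gas}, the potential is regular, and we drop the tildes and the index $N$. Constants $C$ and thresholds $N_0,\beta_0,t_0$ depend only on $\kappa,K,d$.

\subsection{The Ground State Representation}
Let $\psi_0=e^{-u}$ be the normalised ground state, and put
\[
 \mu=\psi_0^2\,dx,\qquad A=\psi_0^{-1}(H-E_0)\psi_0=-\tfrac12\nabla^2+\nabla u\cdot\nabla,\qquad P_t=e^{-tA},\qquad \Omega=\Hess u .
\]
On $L^2(\mu)$ we have $\langle h,Af\rangle=\frac12\langle\nabla h,\nabla f\rangle$. The operator $A$ acts componentwise on vector-valued functions, and squared norms include the sum over components. Differentiation and integration by parts give
\begin{align}
 \nabla Af&=(A+\Omega)\nabla f,\label{inter}\\
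 \langle h,\partial_lf\rangle-\langle\partial_lh,f\rangle&=2\langle x_lh,Af\rangle-2\langle x_lAh,f\rangle\label{comm}
\end{align}
for finite sums $f,h$ of eigenfunctions and every coordinate $x_l$.

By the theorem of Brascamp and Lieb \cite[Thm.~6.1]{BL}, the function $e^{\kappa|x|^2/2}\psi_0$ is log-concave, that is, $\Omega\ge\kappa$. We use the following standard consequences of this curvature bound, see \cite{BGL}.
\begin{itemize}
\item[(F1)] $\Lip(P_tf)\le e^{-\kappa t}\Lip(f)$, also for vector-valued $f$, and $t|\nabla P_tf|^2\le P_t(f^2)$.
\item[(F2)] The measure $\mu$ and the transition laws $P_t(x,\cdot)$ satisfy the Poincar\'e inequality $\mathrm{Var}f\le\frac1{2\kappa}\mathbb E|\nabla f|^2$. In particular, $A\ge\kappa$ on functions of mean zero.
\item[(F3)] If $\|f\|=1$, the Wasserstein distance satisfies $W_2(f^2\mu,\mu)\le\kappa^{-1}\|\nabla f\|$. The same holds for $\mu\otimes\mu$. This combines the logarithmic Sobolev and Talagrand inequalities.
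\item[(F4)] $\|P_tf\|_{L^4}\le\|f\|_{L^2}$ for $t\ge t_0$, and $\|f-\int fd\mu\|_{L^4}\le C\Lip(f)$ for scalar $f$.
\end{itemize}
The next lemma gives control of the third derivatives of $u$, although we assume no uniform bound on those of $\cV$.

\begin{lemma}\label{lem:Om}
We have $\kappa\le\Omega\le K$ and $\|\Omega(x)-\Omega(x')\|_{HS}\le C|x-x'|$.
\end{lemma}
\begin{proof}
The function $w=K^2|x|^2/2-\cV$ is convex. By the Feynman-Kac formula, $e^{K|x|^2/2}e^{-tH}e^{-K|x|^2/2}$ is a constant times $\mathbb E\exp\int_0^tw(x_s)ds$. Here $x_s$ is an Ornstein-Uhlenbeck process, which is affine in its starting point $x$. This function of $x$ is therefore log-convex. Letting $t\to\infty$ gives $\Omega\le K$.

Differentiating $H\psi_0=E_0\psi_0$ twice gives $A\Omega=\Hess\cV-\Omega^2$. For a unit vector $e$, the field $T=\Omega e$ thus satisfies $|T+AT|\le K+K^2$. Apply the second bound of (F1) to the components of $T=\int_0^\infty e^{-t}P_t(T+AT)\,dt$. We obtain $\|\nabla T\|_{HS}\le\sqrt\pi(K+K^2)$ pointwise. By the symmetry of third derivatives, $\nabla T=\partial_e\Omega$.
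\end{proof}

\subsection{Ward Identity and the Lowest Adjoint States}
Choose orthonormal coordinates on $\R^D$ consisting of $d$ trace coordinates and the traceless coordinates $y_{ia}$, where $i\le d$ and $a\le N^2-1$. A \emph{multiplet} is a family $\phi=(\phi_a)$ of real functions which transforms like $y_i=(y_{ia})_a$. By Schur's lemma,
\[
\langle\phi_a,\phi'_{a'}\rangle=\delta_{aa'}\,(\phi,\phi'),
\]
which defines a scalar product on multiplets. A unit multiplet has $\|\phi\|^2=N^2-1$. Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of multiplets with $A\phi_k=\Delta_k\phi_k$. Put
\[
 c(\phi)=\big((y_i,\phi)\big)_{i\le d}\in\R^d,\qquad c_k=c(\phi_k).
\]
By (F2), $\sum_k|c_k|^2\le d/(2\kappa)$.

Let $f\mapsto f^{\rm inv}$ denote the average over $U(N)$. For a multiplet $\phi$, the expression $(\partial_e\phi_a)^{\rm inv}(x)$ is an invariant bilinear form in the direction $e$ and the index $a$. This gives the \emph{Ward identity}
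\begin{equation}\label{ward}
 (\partial_{ia'}\phi_a)^{\rm inv}=\delta_{aa'}s_i,\qquad s_i=\frac1{N^2-1}\sum_a\partial_{ia}\phi_a ,
\end{equation}
while derivatives in the trace directions have no invariant part. Taking $h=1$ in \eqref{comm} yields
\begin{equation}\label{mean}
 \int s\,d\mu=2c(A\phi).
\end{equation}

The next proof adapts an argument of Klartag, by which a first eigenfunction of a log-concave measure is determined by its mean gradient, see \cite{BK}. Here we must also control singlet states that may lie below the adjoint gap.

\begin{proposition}\label{prop:adj}
Let $\Delta$ be the lowest eigenvalue of $A$ on the orthogonal complement of the singlets. Let $r$ be the number of $k$ with $\Delta_k\le\Delta+\kappa/2$.
\begin{itemize}
\item[\textup{(a)}] $\kappa\le\Delta=\Delta_1\le\Delta_d\le K$.
\item[\textup{(b)}] For $k\le r$, $\|\one_{(0,\Delta)}(A)\nabla\phi_k\|=o(N)$, uniformly in the potential.
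\item[\textup{(c)}] For $N\ge N_0$ we have $r\le d$, and there are $b_1,\dots,b_r\in\R^d$ with $|b_k|\le C$ and $b_k\cdot c_l=\delta_{kl}$ for $k,l\le r$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $f$ belong to a nontrivial irreducible space of eigenfunctions with eigenvalue $\Delta$. If this space is not the adjoint representation, it admits no invariant pairing with $\R^D$. Then $(\nabla f)^{\rm inv}=0$, and $\langle\nabla f,(A+\Omega)\nabla f\rangle\ge(\Delta+\kappa)\|\nabla f\|^2$. This contradicts \eqref{inter}, so $\Delta=\Delta_1$.

For a unit vector $e$ we have $1=\langle e\cdot x,2\partial_eu\rangle$ and $\|2\partial_eu\|^2=2\int\partial_e^2u\,d\mu\le2K$. The Rayleigh quotient of $e\cdot x$ is therefore at most $K$. Using $y_1,\dots,y_d$ as trial multiplets gives $\Delta_d\le K$.

(b) Let $\phi$ be any unit multiplet in the span of $\phi_1,\dots,\phi_r$. Let $h$ lie in the range of $\one_{(0,\Delta)}(A)$, which consists of singlets of mean zero. The vector $P_t(hy_i)-P_th\,P_ty_i$ is the covariance of $h$ and $y_i$ under $P_t(x,\cdot)$. By (F2) and Cauchy-Schwarz, its length is at most $(P_t(h^2)/2\kappa)^{1/2}$.

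The scalar function $|P_ty_i|$ is $1$-Lipschitz and has mean at most $CNe^{-t\Delta}$. Split it into its mean and its fluctuation, and use (F4) for the latter. This gives
\[
 \|P_t(hy_i)\|\le C\big(Ne^{-t(\Delta+\kappa)}+1\big)\|h\|,\qquad t\ge t_0 .
\]
Consequently,
\[
 |\langle hy_i,\phi\rangle|=|\langle P_t(hy_i),e^{tA}\phi\rangle|
 \le CN^2\big(e^{-t\kappa/2}+N^{-1}e^{2tK}\big)\|h\| .
\]
With $t=\frac1{4K}\log N$, the right-hand side is $o(N^2)\|h\|$. The same holds with $A\phi$ in place of $\phi$, or $Ah$ in place of $h$. Now \eqref{comm} gives
\[
 (N^2-1)\langle h,s_i\rangle=\sum_a\langle\partial_{ia}h,\phi_a\rangle+2\langle hy_i,A\phi\rangle-2\langle(Ah)y_i,\phi\rangle=o(N^2)\|h\|,
\]
because $\|\nabla h\|\le\sqrt{2K}\|h\|$. By \eqref{ward}, $\|\one_{(0,\Delta)}(A)\nabla\phi\|=o(N)$.

(c) For the same $\phi$, \eqref{inter} gives $\langle\nabla\phi,(A+\Omega)\nabla\phi\rangle\le(\Delta+\kappa/2)\|\nabla\phi\|^2$. Hence
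\[
 \kappa^2(N^2-1)\le\tfrac\kappa2\|\nabla\phi\|^2\le\langle\nabla\phi,(\Delta-A)\nabla\phi\rangle
 \le\Delta\|\one_{[0,\Delta)}(A)\nabla\phi\|^2 .
\]
By \eqref{mean} and the proof of (b), the right-hand side equals $4\Delta(N^2-1)|c(A\phi)|^2+o(N^2)$. On the span of $\phi_1,\dots,\phi_r$ we have $\kappa\le A\le2K$. So the linear map $c$ is uniformly bounded below on this span, which proves (c).
\end{proof}

\section{Dyson-Schwinger Equations}\label{sec:dse}

We represent the thermal state by a function of two copies of the matrices, the usual thermofield double. Its gradient satisfies two exact equations. The second is the Kubo-Martin-Schwinger (KMS) condition, on which the numerical bootstrap of \cite{CGSY} is also based.

\subsection{The Gradient of the Thermal Kernel}
Let $h_p$ be a real orthonormal basis of $L^2(\mu)$ with $Ah_p=\lambda_ph_p$. On $L^2(\mu\otimes\mu)$, with variables $(x,x')$, a prime marks an operator acting on $x'$. The matrix $\Omega$ is always evaluated at $x$. Define
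\[
 \Psi=Z^{-1/2}\sum_pe^{-\beta\lambda_p/2}h_p(x)h_p(x'),\qquad \cL=A-A',\qquad\xi=\nabla\Psi,\qquad\xi'=\nabla'\Psi .
\]
Then $\|\Psi\|=1$ and $\cL\Psi=0$. The \emph{thermal energy} $U=-\partial_\beta\log Z$ satisfies
\begin{equation}\label{energy}
 \|\xi\|^2=\|\xi'\|^2=2U .
\end{equation}

\begin{proposition}\label{prop:dse}
The field $\xi$ belongs to the domain of $\cL$ and satisfies
\begin{align}
 (\cL+\Omega)\xi&=0,\label{dse}\\
 \xi&=e^{\beta\cL/2}\big(\xi'-2\cL(x'\Psi)\big).\label{kms}
\end{align}
If $T$, $AT$ and $A'T$ are Lipschitz functions of $(x,x')$, then
\begin{equation}\label{prod}
 \cL(T\Psi)=(\cL T)\Psi-\nabla T\cdot\xi+\nabla'T\cdot\xi' .
\end{equation}
\end{proposition}
\begin{proof}
Up to a constant, $\psi_0(x)\psi_0(x')\Psi$ is the heat kernel of $H$, which is a Schwartz function. This justifies the Leibniz rule \eqref{prod} as an identity in the domain of $\cL$. Equation \eqref{dse} follows by applying \eqref{inter} to each term of $\Psi$.

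Apart from the factor $Z^{-1/2}$, the coefficients of $h_p(x)h_q(x')$ in $\xi$, $\xi'$ and $x'\Psi$ are
\[
 e^{-\beta\lambda_q/2}\langle h_p,\nabla h_q\rangle,\qquad e^{-\beta\lambda_p/2}\langle\nabla h_p,h_q\rangle,\qquad e^{-\beta\lambda_p/2}\langle h_p,xh_q\rangle .
\]
On this basis vector, $\cL=\lambda_p-\lambda_q$. So \eqref{kms} is \eqref{comm} with $h=h_p$ and $f=h_q$.
\end{proof}

Fix a continuous function $F:\R\to[0,1]$ with $F=1$ on $(-\infty,-\kappa/2]$ and $F=0$ on $[-\kappa/4,\infty)$. Convexity implies that a solution of \eqref{dse} is determined by its image under $F(\cL)$.

\begin{lemma}\label{lem:coer}
Every vector field $\zeta$ in the domain of $\cL$ satisfies
\[
\|\zeta\|\le C\|F(\cL)\zeta\|+C\|(\cL+\Omega)\zeta\| .
\]
\end{lemma}
\begin{proof}
Write $\zeta=\zeta_-+\zeta_+$ with $\zeta_-=\one_{(-\infty,-\kappa/2)}(\cL)\zeta$. Then $\|\zeta_-\|\le\|F(\cL)\zeta\|$, and
\[
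 \tfrac\kappa2\|\zeta_+\|^2\le\langle\zeta_+,(\cL+\Omega)\zeta_+\rangle=\langle\zeta_+,(\cL+\Omega)\zeta\rangle-\langle\zeta_+,\Omega\zeta_-\rangle .
\]
Now use $\Omega\le K$.
\end{proof}

\subsection{The Negative Frequencies}
We need to compare thermal norms with ground state norms.

\begin{lemma}\label{lem:tr}
Let $T$ be a vector-valued function of $(x,x')$, and let $\Lip'(T)$ be its Lipschitz constant in $x'$ alone. Then
\begin{align}
 \big|\,\|T\Psi\|-\|T\|\,\big|&\le C\Lip(T)\sqrt U,\label{tr1}\\
 \|T\Psi\|&\le\sup_x\|T(x,\cdot)\|_{L^2(\mu)}+C\Lip'(T)\sqrt U.\label{tr2}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{tr1}, couple $\Psi^2\mu\otimes\mu$ optimally to $\mu\otimes\mu$, and use (F3) and \eqref{energy}. For \eqref{tr2}, couple the conditional law of $x'$ given $x$ to $\mu$. By (F3), the cost averaged over $x$ is at most $\kappa^{-2}\|\xi'\|^2$.
\end{proof}

Put $G_t=P_t(x-\int x\,d\mu)$ and $F_1(s)=-2se^sF(s)$. The function $F_1$ is bounded and continuous, and $\Lip(G_t)\le e^{-\kappa t}$.

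\begin{proposition}\label{prop:neg}
For $\beta\ge\beta_0$ and $t=\beta/2-1$,
\begin{align}
 \big\|F(\cL)\xi-F_1(\cL)\big(G_t(x')\Psi\big)\big\|&\le Ce^{-\beta\kappa/8}\sqrt U,\label{neg}\\
 U&\le C\big(N^2e^{-\beta\Delta}+e^{-\beta\kappa}\big).\label{apriori}
\end{align}
\end{proposition}
\begin{proof}
Let $\Pi=\one_{(-\infty,-\kappa/4]}(\cL)$. By \eqref{kms} and $\cL\Psi=0$,
\[
 F(\cL)\xi=F(\cL)e^{\beta\cL/2}\xi'+F_1(\cL)\,e^{t\cL}\Pi\big(G_0(x')\Psi\big).
\]
The first term has norm at most $e^{-\beta\kappa/8}\sqrt{2U}$. Since $AG_s=P_s\nabla u$ is Lipschitz, \eqref{prod} gives
\[
 \frac d{ds}\,e^{s\cL}\Pi\big(G_{t-s}(x')\Psi\big)=e^{s\cL}\Pi\big(\nabla G_{t-s}(x')\cdot\xi'\big).
\]
The right-hand side has norm at most $e^{-s\kappa/4}e^{-\kappa(t-s)}\sqrt{2U}$. Integrating over $0\le s\le t$ proves \eqref{neg}.

Next, apply Lemma~\ref{lem:coer} to $\xi$, and use \eqref{dse}, \eqref{neg} and \eqref{tr1}. This gives
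\[
\sqrt U\le C\|G_t\|+Ce^{-\beta\kappa/8}\sqrt U .
\]
The last term is absorbed for $\beta\ge\beta_0$. The traceless coordinates are orthogonal to the singlets, so $\|G_t\|^2\le C(N^2e^{-2t\Delta}+e^{-2t\kappa})$. This proves \eqref{apriori}.
\end{proof}

\section{The Dilute Gas of Adjoint States}\label{sec:gas}

The bound \eqref{apriori} already has the correct exponent. To obtain the prefactor, we compare $\xi$ with the vector fields
\begin{equation}\label{Tk}
 T_k(x,x')=\sum_a\nabla\phi_{ka}(x)\,\phi_{ka}(x') .
\end{equation}
They are mutually orthogonal, with $\|T_k\|^2=2\Delta_k(N^2-1)$. By \eqref{inter},
\begin{equation}\label{Tkeq}
 A'T_k=\Delta_kT_k,\qquad AT_k=(\Delta_k-\Omega)T_k,\qquad(\cL+\Omega)T_k=0 .
\end{equation}
We will show that $\xi$ is close to $\sum_ke^{-\beta\Delta_k/2}T_k\Psi$, once the $T_k$ are replaced by Lipschitz approximations. The result is the following.

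\begin{proposition}\label{prop:U}
Consider a sequence of regular potentials with the same constants, together with sizes and inverse temperatures such that $\beta\to\infty$ and $Ne^{-\beta K/2}\to\infty$. Then
\[
 e^{\beta\Delta}\Big(\frac U{N^2}-\sum_{k=1}^d\Delta_ke^{-\beta\Delta_k}\Big)\longrightarrow0 .
\]
\end{proposition}

\subsection{Lipschitz Fields}
It suffices to prove Proposition~\ref{prop:U} along an arbitrary free ultrafilter, which we now fix. Let $\cH$ be the ultraproduct of the spaces $L^2(\mu\otimes\mu;\mathbb C^D)$ with the norms $\|\cdot\|/N$. Its elements are sequences of vector fields of norm $O(N)$, modulo those of norm $o(N)$. Uniformly bounded sequences of operators act on $\cH$. By \eqref{apriori},
\begin{equation}\label{small}
 \sqrt U\le CNe^{-\beta\Delta/2}=o(N).
\end{equation}

\begin{definition}
Let $\cS_0$ be the set of sequences of maps $T:\R^{2D}\to\R^D$ with bounded Lipschitz constants and with $\int T(x,x')\mu(dx')=0$ for all $x$. Let $\cS\subset\cH$ be their closed complex span.
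\end{definition}

By (F2), these sequences satisfy $\sup_x\|T(x,\cdot)\|_{L^2(\mu)}=O(N)$. By \eqref{tr1} and \eqref{small}, the map $T\mapsto T\Psi$ on $\cS_0$ extends to an isometry
\[
 J:\cS\to\cH .
\]
The next lemma says that, on $\cS$, the operators $\cL$ and $\Omega$ act in the thermal state as they do in the ground state. It uses the bounded operators
\[
 R=(1+A)^{-1}(1+A')^{-1},\qquad\cL R=(1+A')^{-1}-(1+A)^{-1}.
\]

\begin{lemma}\label{lem:J}\leavevmode
\begin{itemize}
\item[\textup{(a)}] $\cS$ is invariant under $f(A,A')$ for every bounded continuous $f$.
\item[\textup{(b)}] For $Q\in\cS_0$, the sequence $\cL((RQ)\Psi)$ represents $J\cL RQ$. Moreover, $f(\cL)J=Jf(\cL)$ for every bounded continuous $f$.
\item[\textup{(c)}] $\Omega\cS\subset\cS$ and $\Omega J=J\Omega$. Moreover, $\cS$ is invariant under $\chi(A+\Omega)$ for $\chi\in C_0([0,\infty))$.
\end{itemize}
\end{lemma}
\begin{proof}
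(a) The operators $P_tP_s'$ preserve $\cS_0$ and do not increase Lipschitz constants. The Stone-Weierstrass theorem gives the claim for $f\in C_0$. For $T\in\cS_0$ we have $\langle T,(A+A')T\rangle\le\frac D2\Lip(T)^2$. Hence spectral cutoffs of $A+A'$ converge strongly to the identity on $\cS$, and the claim extends to bounded $f$. Spectral cutoffs of $\cL$ converge as well, since $|\cL|\le A+A'$.

(b) The resolvents are averages of $P_t$ and $P'_t$. Hence $RQ$, $ARQ$ and $A'RQ$ belong to $\cS_0$. The first claim follows from \eqref{prod} and \eqref{small}. For nonreal $z$ it implies
\[
 (\cL-z)^{-1}J(\cL-z)RQ=JRQ .
\]
Thus $J$ intertwines $(\cL-z)^{-1}$ on $(\cL-z)R\,\cS$. This subspace is dense in $\cS$: the operator $(\cL-z)R$ is a nowhere vanishing function of $(A,A')$, so it can be inverted after a spectral cutoff. Stone-Weierstrass gives the claim for $f\in C_0(\R)$, and the cutoffs of $\cL$ extend it to bounded $f$.

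(c) Let $T\in\cS_0$ and $\delta>0$. Constants may now depend on $\Lip(T)$. We replace $\Omega T$ by the difference quotient
\[
 T_\delta(x,x')=\frac1\delta\Big(\nabla u\big(x+\delta T(x,x')\big)-\int\nabla u\big(x+\delta T(x,x'')\big)\mu(dx'')\Big).
\]
For fixed $\delta$ it belongs to $\cS_0$. The error $\mathcal E=T_\delta-\Omega T$ has mean zero in $x'$, and
\[
 \nabla'\mathcal E=\big(\Omega(x+\delta T)-\Omega(x)\big)\nabla'T .
\]
By Lemma~\ref{lem:Om}, $\Lip'(\mathcal E)\le C$ and $\|\nabla'\mathcal E\|_{HS}\le C\delta|T|$. The Poincar\'e inequality in $x'$ gives $\sup_x\|\mathcal E(x,\cdot)\|\le C\delta N$. By \eqref{tr2} and \eqref{small}, also $\|\mathcal E\Psi\|\le C\delta N+o(N)$. As $\delta\to0$ we thus have $T_\delta\to\Omega T$ and $JT_\delta\to\Omega JT$ in $\cH$. This proves the first two claims.

Finally, $(A+\Omega+K+1)^{-1}$ is a uniformly convergent Neumann series in $\Omega$ and $(A+K+1)^{-1}$. So it preserves $\cS$, and Stone-Weierstrass applies once more.
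\end{proof}

\subsection{Solution of the Dyson-Schwinger Equation}
\begin{proof}[Proof of Proposition~\ref{prop:U}]
There are three steps:
\begin{itemize}
\item[\textbf{I.}] The fields $T_k$ of the lowest levels belong to $\cS$.
\item[\textbf{II.}] A combination of them has the same negative frequencies as $\xi$.
\item[\textbf{III.}] Lemma~\ref{lem:coer} identifies this combination with $\xi$.
\end{itemize}
Along the ultrafilter, the number $r\le d$ is constant and $\Delta$ has a limit $\Delta_\infty\in[\kappa,K]$. Let $\mathcal K$ be the set of $k\le r$ with $\Delta_k\to\Delta_\infty$. All other adjoint levels stay a positive distance above $\Delta$. For $b\in\R^d$ and a multiplet $\phi$, let $b\otimes\phi$ be the vector field with components $b_i\phi_a$ and with zero trace components. Put
\[
 w_k=e^{-\beta(\Delta_k-\Delta)/2},\qquad T_*=\sum_{k\in\mathcal K}w_kT_k,\qquad Y=\sum_{k\in\mathcal K}w_k\,c_k\otimes\phi_k(x') .
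\]

\textbf{I.} Let $\chi$ be continuous and supported in $[0,\Delta_\infty+\kappa/4]$, with $\chi(\Delta_\infty)=1$. For $k\in\mathcal K$, consider the linear multiplet $\ell_k=\sum_ib_{ki}y_i$. Proposition~\ref{prop:adj}(c) gives $\chi(A)\ell_k=\chi(\Delta_k)\phi_k$. The linear field
\[
b_k\otimes\ell_k(x')=\sum_a\nabla\ell_{ka}(x)\,\ell_{ka}(x')
\]
belongs to $\cS_0$. By \eqref{inter}, the operator $\chi(A+\Omega)\chi(A')$ maps it to $\chi(\Delta_k)^2T_k$. Lemma~\ref{lem:J} now shows that $T_k\in\cS$. Applying $\chi(A')$ to $c_k\otimes\ell_k(x')$ shows that $Y\in\cS$. By \eqref{Tkeq} and Lemma~\ref{lem:J}(c), we also have
\[
 Q_*:=(1+A)(1+A')T_*=\sum_{k\in\mathcal K}w_k(1+\Delta_k)(1+\Delta_k-\Omega)T_k\in\cS .
\]

\textbf{II.} The traceless part of $e^{\beta\Delta/2}G_{\beta/2-1}$ is $\sum_{k\ge1}w_ke^{\Delta_k}c_k\otimes\phi_k$. The weights $w_ke^{\Delta_k}$ tend to zero uniformly for $k\notin\mathcal K$. The trace part has norm at most $Ce^{\beta K/2}=o(N)$. So $e^{\beta\Delta/2}G_{\beta/2-1}(x')$ represents $e^{\Delta_\infty}Y$.

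By \eqref{small}, the Lipschitz constant of this field times $\sqrt U$ is at most $CNe^{-\beta\kappa/2}=o(N)$. We may therefore apply \eqref{tr1} to its difference with any approximation of $e^{\Delta_\infty}Y$ from $\cS_0$. It follows that $e^{\beta\Delta/2}G_{\beta/2-1}(x')\Psi$ represents $e^{\Delta_\infty}JY$. On the $k$-th term of $Y$ we have $\cL=-\Delta_k\le-\kappa$. Now \eqref{neg}, \eqref{small} and Lemma~\ref{lem:J}(b) give
\begin{equation}\label{match1}
 F(\cL)\,e^{\beta\Delta/2}\xi=e^{\Delta_\infty}JF_1(\cL)Y=2\Delta_\infty JY\qquad\text{in }\cH .
\end{equation}

Next, split $\nabla\phi_{ka}$ in \eqref{Tk} according to the spectral sets $\{0\}$, $(0,\Delta)$ and $[\Delta,\infty)$ of $A$. By \eqref{ward} and \eqref{mean}, the first part contributes $2\Delta_kc_k\otimes\phi_k(x')$, on which $F(\cL)=1$. The second part has norm $o(N)$ by Proposition~\ref{prop:adj}(b). On the third part we have $\cL\ge\Delta-\Delta_k>-\kappa/4$, so $F(\cL)=0$. Therefore
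\begin{equation}\label{match2}
 F(\cL)T_*=2\Delta_\infty Y\qquad\text{in }\cH .
\end{equation}

\textbf{III.} Given $\eta>0$, choose $Q\in\cS_0$ with $\|Q-Q_*\|_\cH\le\eta$. Put $\zeta=e^{\beta\Delta/2}\xi-(RQ)\Psi$. Recall that $RQ_*=T_*$. From \eqref{dse}, \eqref{Tkeq}, \eqref{match1}, \eqref{match2} and Lemma~\ref{lem:J} we obtain, in $\cH$,
\[
 (\cL+\Omega)\zeta=J(\cL+\Omega)R(Q_*-Q),\qquad F(\cL)\zeta=JF(\cL)R(Q_*-Q).
\]
Both vectors have norm at most $C\eta$. Lemma~\ref{lem:coer}, applied to each member of the sequence, gives $\|\zeta\|_\cH\le C\eta$. Hence $e^{\beta\Delta/2}\xi=JT_*$. Since $J$ is an isometry, \eqref{energy} yields
\[
 \lim\frac{2Ue^{\beta\Delta}}{N^2}=\|T_*\|^2_\cH=\lim\sum_{k\in\mathcal K}2\Delta_kw_k^2=\lim\sum_{k=1}^d2\Delta_kw_k^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
By Proposition~\ref{prop:red}, we may assume that the potentials are regular. Put
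\[
 \eta(\beta)=\limsup_{N\to\infty}\,e^{\beta\Delta}\Big|\frac{U(\beta)}{N^2}-\sum_{k=1}^d\Delta_ke^{-\beta\Delta_k}\Big| .
\]
Then $\eta(\beta)\to0$. Otherwise we could choose $\beta_j\to\infty$ and $N_j\ge e^{\beta_jK}$ contradicting Proposition~\ref{prop:U}.

We have $\log Z(\beta)=\int_\beta^\infty U(s)ds$. By \eqref{apriori}, $U(s)/N^2\le Ce^{-\kappa s}$ uniformly in $N$. The reverse Fatou lemma therefore gives
\[
 \limsup_{N\to\infty}\,e^{\beta\Delta}\Big|\frac{\log Z(\beta)}{N^2}-\sum_{k=1}^de^{-\beta\Delta_k}\Big|\le\int_\beta^\infty e^{-\kappa(s-\beta)}\eta(s)\,ds .
\]
The right-hand side tends to zero, and the sum is at least $e^{-\beta\Delta}$. This proves \eqref{main}.

For the singlets we use E.~Milman's comparison argument \cite{Mil}. By Caffarelli's theorem \cite{Caf}, the optimal transport map from the Gaussian $\propto e^{-\kappa|x|^2}$ to $\mu$ is $1$-Lipschitz. By uniqueness, it is equivariant. Composition with this map preserves norms and invariance, and does not increase the Dirichlet form. By the min-max principle, the singlet levels are at least those of the oscillator of frequency $\kappa$. Invariant polynomials are spanned by products of traces of words. Hence
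\[
Z^{\rm s}\le\prod_{k\ge1}(1-e^{-\beta\kappa k})^{-d^k},
\]
which is finite for $\beta\kappa>\log d$.

Finally, suppose that the potential is invariant under signed permutations. By Proposition~\ref{prop:adj}(c), the map $c$ embeds the space of multiplets of energy $\Delta$ equivariantly into $\R^d$. This representation is irreducible, so $\Delta_1=\dots=\Delta_d$. \qed

\section{Complete Low-Energy Spectrum of the One-Matrix Model}\label{sec:one}

We now prove Theorem~\ref{th:MO}. We construct approximate eigenstates from the eigenfunctions of $L$, and then show that they exhaust the states of bounded excitation energy. In this section we return to the variable $X$, with eigenvalues $x_1\le\dots\le x_N$ and empirical measure $\rho_N$. Divided differences are written $f[x,y]$ and $f[x,x,y]$.

\subsection{The Marchesini-Onofri Operator}
Put $W(x)=\mathrm{p.v.}\int\rho(y)(x-y)^{-1}dy$ for $x\in I$. For smooth $f$,
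\begin{equation}\label{Lform}
 Lf=Wf'-\int f[x,x,y]\rho(y)dy,\qquad\langle f,Lf\rangle=\frac12\iint f[x,y]^2\rho(x)\rho(y)\,dx\,dy .
\end{equation}

\begin{lemma}\label{lem:L}
The function $W$ is smooth on $I$. There is an orthonormal basis $f_0=1,f_1,\dots$ of $L^2(\rho)$, consisting of smooth functions on $I$, such that $Lf_k=\varepsilon_kf_k$ and $0=\varepsilon_0<\varepsilon_1\le\dots\to\infty$.
\end{lemma}
\begin{proof}
After an affine change of variable, $I=[-1,1]$ and $\rho=\frac1\pi p(x)\sqrt{1-x^2}$, with $p$ smooth and positive. Let $L_0$ be the operator for $p=1$. It is symmetric and maps $x^k$ to $kx^k$ plus lower terms. So it is the number operator of the Chebyshev polynomials of the second kind (compare \cite{LP}). The definition \eqref{MOop} gives
\[
 Lf=L_0(pf)-(L_0p)f .
\]
The map $f\mapsto f(\cos\theta)\sin\theta$ identifies the domain of $L_0^j$ with the odd periodic Sobolev space $H^j$. Hence smooth multipliers preserve these domains, and their intersection is $C^\infty(I)$. In particular, $L_0p$ and $W=Lx$ are smooth.

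The operator $L$ is unitarily equivalent to $p^{1/2}L_0p^{1/2}-(L_0p)$, which is self-adjoint with compact resolvent. An eigenfunction satisfies $L_0(pf)=(L_0p+\varepsilon)f$, so it is smooth by induction on $j$. By \eqref{Lform}, $L\ge0$ and its kernel consists of the constants.
\end{proof}

We extend $W$ and the $f_k$ to functions in $C_c^\infty(\R)$.

\subsection{The Singlet Sector}
The singlets are $N$ free fermions with one-particle Hamiltonian $N(-\frac1{2N^2}\partial^2+V)$ \cite{BIPZ}. Denote its eigenvalues by $Ne_1<Ne_2<\dots$. We use three standard semiclassical facts \cite{HR,Zw}:
\begin{itemize}
\item \emph{Bohr-Sommerfeld rule.} For fixed $j\in\mathbb Z$, $N(e_{N+j+1}-e_{N+j})\to\omega$.
\item \emph{Weyl law.} The mean density of the first $N$ orbitals converges weakly to $\rho$, and $\frac1N\sum_{j\le N}e_j\to\int(\frac{\pi^2}6\rho^3+V\rho)$.
\item \emph{Agmon estimate.} Outside any neighbourhood of $I$, the first $N+O(1)$ orbitals have exponentially small mass, also with polynomial weights.
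\end{itemize}
Label the singlet eigenstates $\psi_\nu$ by partitions $\nu$, the occupied orbitals being $N+1-i+\nu_i$. The facts above have the following consequences.
\begin{itemize}
\item[(S1)] $E_\nu-E_0\to\omega|\nu|$. For each $\Lambda$ and large $N$, the $\nu$ with $E_\nu-E_0\le\Lambda$ lie in a fixed finite set.
\item[(S2)] Under $\psi_\nu^2$, we have $\rho_N\to\rho$ in probability, and $x_1,x_N$ converge in probability to the endpoints of $I$. The expected moments of $\rho_N$ converge as well.
\end{itemize}
In (S2) we also used that $\int fd\rho_N$ has variance at most $\|f\|_\infty^2/N$ in a Slater determinant.

\begin{lemma}\label{lem:drift}
For fixed $\nu$, the matrix-valued function $\Gamma_\nu=\frac1N\nabla\psi_\nu+W(X)\psi_\nu$ satisfies $\frac1N\int\Tr\Gamma_\nu^2\,dX\to0$.
\end{lemma}
\begin{proof}
The divergence of $W(X)$ is $\sum_{i,j}W[x_i,x_j]$. Integration by parts shows that the quantity in question equals
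\[
 \frac{2E_\nu}{N^2}+\mathbb E\Big[\int(W^2-2V)\,d\rho_N-\iint W[x,y]\,d\rho_N\,d\rho_N\Big].
\]
Since $\iint W[x,y]\rho\rho=2\int W^2\rho$, its limit is $\int(\frac{\pi^2}3\rho^3-W^2\rho)$. This is $\frac1{3\pi}\operatorname{Im}\int_\R G(x+i0)^3dx$, where $G(z)=\int\rho(y)(z-y)^{-1}dy$. The last integral vanishes by Cauchy's theorem.
\end{proof}

\subsection{All Representations}
Fix $n$. Let $\mathcal M_n$ be the space of equivariant maps $\Phi$ from hermitian matrices to $\mathrm{End}((\mathbb C^N)^{\otimes n})$, with squared norm $\int N^{-n}\Tr\Phi^\dagger\Phi\,dX$. The group $S_n\times S_n$ acts by left and right multiplication, and commutes with $H$. For $\sigma\in S_n$ and $\mathbf k\in\mathbb N_0^n$, define
\[
 \Theta_{\sigma,\mathbf k,\nu}=\sigma\cdot\big(f_{k_1}(X)\otimes\dots\otimes f_{k_n}(X)\big)\psi_\nu,\qquad
 E_{\mathbf k,\nu}=\varepsilon_{k_1}+\dots+\varepsilon_{k_n}+\omega|\nu| .
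\]

\begin{proposition}\label{prop:quasi}
As $N\to\infty$, any finite family of the $\Theta_{\sigma,\mathbf k,\nu}$ is asymptotically orthonormal, and $\|(H-E_0-E_{\mathbf k,\nu})\Theta_{\sigma,\mathbf k,\nu}\|\to0$.
\end{proposition}
\begin{proof}
A scalar product contains one trace for each cycle of $\sigma^{-1}\sigma'$. It is therefore $O(1/N)$ unless $\sigma=\sigma'$. In that case, the product of normalised traces converges in probability to $\delta_{\mathbf k\mathbf k'}$ by (S2). This proves the first claim.

For a single factor, the Leibniz rule gives
\[
 (H-E_\nu)\big(f(X)\psi_\nu\big)=\Big(Wf'-\int f[\cdot,\cdot,y]\,\rho_N(dy)\Big)(X)\,\psi_\nu-Df(X)[\Gamma_\nu].
\]
The derivative $Df(X)$ has norm at most $\Lip(f)$ on Hilbert-Schmidt matrices. So the last term tends to zero by Lemma~\ref{lem:drift}. For $f=f_k$, the first term is $\varepsilon_kf_k(X)\psi_\nu+o(1)$ by \eqref{Lform} and (S2).

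For several factors, each pair $f,\tilde f$ contributes one more term. In the eigenbasis of $X$, with matrix units $E_{ij}$, it is
\[
-\frac1N\sum_{i,j}f[x_i,x_j]\,\tilde f[x_i,x_j]\,E_{ij}\otimes E_{ji}.
\]
This matrix has at most one nonzero entry in each row and column, so its operator norm is $O(1/N)$. Now use (S1).
\end{proof}

\begin{proposition}\label{prop:compl}
Let $\Lambda,\eta>0$.
\begin{itemize}
\item[\textup{(a)}] There is a finite set of labels $(\sigma,\mathbf k,\nu)$ with the following property. For large $N$, every unit vector $\Phi\in\mathcal M_n$ with $\langle\Phi,(H-E_0)\Phi\rangle\le\Lambda$ lies within $\eta$ of the span of the corresponding $\Theta_{\sigma,\mathbf k,\nu}$.
\item[\textup{(b)}] For large $N$, a sector $[\alpha,\alpha']$ containing a level below $\Lambda$ has $|\alpha|\le4\Lambda(|I|+1)^2$.
\end{itemize}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:compl}.
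\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:MO}]
Let $\Lambda$ differ from all $E_{\mathbf k,\nu}$, and let $\Pi_\Lambda$ be the spectral projection of $H-E_0$ on $[0,\Lambda]$ in $\mathcal M_n$. By Proposition~\ref{prop:quasi}, $\Pi_\Lambda$ asymptotically fixes each $\Theta$ with $E_{\mathbf k,\nu}<\Lambda$ and asymptotically annihilates each of the others. For large $N$ it is thus injective on the span of the former.

It also maps this span onto $\Pi_\Lambda\mathcal M_n$. Otherwise there would be unit vectors of energy at most $\Lambda$ that are asymptotically orthogonal to every $\Theta$, contradicting Proposition~\ref{prop:compl}(a).

This isomorphism respects the action of $S_n\times S_n$. For fixed $\nu$, the labels $(\sigma,\mathbf k)$ span the representation induced from the diagonal $S_n$ acting on $L^2(\rho)^{\otimes n}$. Apply Schur-Weyl duality and Frobenius reciprocity. The limiting levels of equivariant maps into $S^\alpha\mathbb C^N\otimes(S^{\alpha'}\mathbb C^N)^*$ then have the generating function \eqref{char}, with the additional variable $e^{-t\varepsilon_0}=1$.

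It remains to remove this variable. Let $c$ denote the Littlewood-Richardson coefficients. For $N\ge2n$,
\begin{align*}
 S^\alpha\mathbb C^N\otimes(S^{\alpha'}\mathbb C^N)^*&=\bigoplus_{\gamma,\gamma',\tau}c^\alpha_{\gamma\tau}c^{\alpha'}_{\gamma'\tau}\,[\gamma,\gamma'],\\
 (s_\alpha*s_{\alpha'})(1,q_1,q_2,\dots)&=\sum_{\gamma,\gamma',\tau}c^\alpha_{\gamma\tau}c^{\alpha'}_{\gamma'\tau}\,(s_\gamma*s_{\gamma'})(q_1,q_2,\dots).
\end{align*}
The first formula is in \cite{Koi}. The second follows from the identity $\sum s_\alpha(y)s_{\alpha'}(z)(s_\alpha*s_{\alpha'})(q)=\prod(1-y_iz_jq_k)^{-1}$ and the Cauchy identity. The two systems have the same unitriangular coefficients. Induction on $n$ shows that, for large $N$, the number of levels below $\Lambda$ in the sector $[\alpha,\alpha']$ is the one given by \eqref{char}. Varying $\Lambda$ proves the convergence. The last assertion is Proposition~\ref{prop:compl}(b).
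\end{proof}

\section{Cross Checks}\label{sec:checks}

We compare the results with two cases that can be computed directly. Nothing in this section is used in the proofs.

\subsection{The Harmonic Oscillator}
For $V=X^2/2$ we have $\varepsilon_k=k$ and $\omega=1$. With $q=e^{-t}$, formula \eqref{char} becomes $(s_\alpha*s_{\alpha'})(q,q^2,\dots)\prod_j(1-q^j)^{-1}$. This agrees with Stanley's formula \cite{Sta} for the stable graded multiplicity of $[\alpha,\alpha']$ in polynomials of one matrix. Moreover, $\log Z_N=-N^2\log(1-e^{-\beta})$, in agreement with Corollary~\ref{cor}.

\subsection{Perturbation Theory}
For $V=X^2/2+\lambda X^4$, the equal-time thermal propagator is $\frac12\coth\frac\beta2$. The planar diagrams up to first order in $\lambda$ give
\[
 N^{-2}\log Z_N=-\log(1-e^{-\beta})-\frac{\lambda\beta}2\Big(\coth^2\frac\beta2-1\Big)=e^{-\beta}(1-2\lambda\beta)+\dots
\]
To the same order, $\int x^2\rho=\frac12-\lambda$. The Rayleigh quotient of the unperturbed eigenfunction $x$, computed from \eqref{Lform}, is then $\varepsilon_1=1+2\lambda$. So the diagrams reproduce $e^{-\beta\varepsilon_1}$.

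\section{Discussion and Outlook}\label{sec:out}

We have proved the dilute gas formula in the planar limit without summing over representations. In the proof, collective excitations are excluded by Lemma~\ref{lem:coer}, which forces a fixed fraction of $\xi$ to have negative frequency. The KMS condition then expresses that fraction through a ground state correlator. Three questions remain open.

\begin{enumerate}
\item \emph{Higher orders.} Our argument gives no rate in \eqref{main}. The next terms are expected to involve the $1/N$ splittings of the levels with $n=2$ \cite{KLMY}, which Theorem~\ref{th:MO} does not resolve. We have also not proved that $N^{-2}\log Z_N$ converges at fixed $\beta$, or that the $\Delta_{N,k}$ converge for $d\ge2$.

\item \emph{Critical potentials.} Theorem~\ref{th:MO} needs no convexity, but Theorem~\ref{th:main} does. The conjectured vortex transition \cite{GK,KLMY} occurs for non-convex potentials, where a substitute for Lemma~\ref{lem:coer} is needed.

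\item \emph{The D0-brane model.} The original conjecture of \cite{MM} concerns a model with fermions, flat directions and gapless singlets. It lies beyond the present method.
\end{enumerate}

\appendix

\section{Proof of Proposition~\ref{prop:red}}\label{app:red}

We construct a regular minorant that agrees with the potential on a ball $B_M=\{\max_i\|X_i\|_{op}\le M\}$. We then show that the complement of this ball is negligible. The radius $M$ is chosen in step II, in terms of $V_0$ alone.

\textbf{I.} Put $v=\Tr V$ and $\kappa=m/2$. Let $Y\in B_M$ and $X=Y+h$. Since $-\Tr[X_i,X_j]^2=\|[X_i,X_j]\|_{HS}^2$, convexity of the squared norm shows that this term exceeds its tangent plane at $Y$ by at least
\[
-2\big|\Tr([Y_i,Y_j][h_i,h_j])\big|\ge-8M^2|h_i||h_j| .
\]
Hence there is $g_0(M)\in(0,1]$ such that, for $0\le g\le g_0$, the function $f=v-\frac{\kappa^2}2|X|^2$ satisfies
\begin{equation}\label{breg}
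 f(X)\ge f(Y)+\nabla f(Y)\cdot(X-Y)+\tfrac{\kappa^2}2|X-Y|^2\qquad\text{for all $X$ and all }Y\in B_M .
\end{equation}
On $B_M$, the map $\nabla f$ has a Lipschitz constant $\ell\ge1$ independent of $N$ and $g$. Put $\tau=\ell^2/\kappa^2$. As in the smooth extension of convex functions (compare \cite{AM}), define
\[
 \tilde f(X)=\inf_{X'}\sup_{Y\in B_M}\Big\{f(Y)+\nabla f(Y)\cdot(X'-Y)+\frac{|\nabla f(Y)|^2}{2\tau}+\frac\tau2|X-X'|^2\Big\}.
\]
This is the Moreau envelope of a convex function. So it is convex, with $\tau$-Lipschitz gradient. Exchanging $\inf$ and $\sup$ shows that $\tilde f$ lies above all tangent planes of $f$ at points of $B_M$.

For an upper bound, let $\hat X$ be the point of $B_M$ nearest to $X$, and take $X'=X-\nabla f(\hat X)/\tau$. The bracket becomes
\[
 f(Y)+\nabla f(Y)\cdot(X-Y)+\frac{|\nabla f(Y)-\nabla f(\hat X)|^2}{2\tau}.
\]
Since $|Y-\hat X|\le|Y-X|$, this is at most $f(X)$ by \eqref{breg}. Thus $\tilde f\le f$, with equality on $B_M$.

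Now take $N\tilde f(x/\sqrt N)+\frac{\kappa^2}2|x|^2$, convolve it with a radial mollifier of sufficiently small support, and subtract $1/N$. This gives a regular potential $\tilde\cV$ with $K^2=\kappa^2+\tau$ and with the required symmetries. It satisfies
\begin{gather}
 \tilde\cV(x)\ge\cV(0)+\nabla\cV(0)\cdot x+\tfrac{\kappa^2}2|x|^2-1,\label{osc}\\
 0\le\delta:=\cV-\tilde\cV\le N^{-1}+CN^2\big(1+\max_i\|X_i\|_{op}\big)^{\deg V}\one_{X\notin B_M}.\label{delta}
\end{gather}

\textbf{II.} In this step the constants are independent of $M$, $g$, $N$ and $\beta\in[1,\infty]$. Let $\mu_\beta$ be the law of $x$ in the thermal state of $\tilde H=-\frac12\nabla^2+\tilde\cV$. By the Feynman-Kac formula and Pr\'ekopa's theorem \cite{BL}, its density is $\exp(-\kappa\tanh(\beta\kappa/2)|x|^2)$ times a log-concave function. So Lipschitz functions have Gaussian concentration under $\mu_\beta$, with a uniform constant.

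By convexity of $\log\Tr e^{-\beta\tilde H}$ in $\beta$,
\[
 \langle\tilde H\rangle_\beta\le\langle\tilde H\rangle_1\le2\log\Tr e^{-\tilde H/2}-2\log\Tr e^{-\tilde H}\le2\log\Tr e^{-\tilde H/2}+2E_0\le CN^2 .
\]
The last bound uses \eqref{osc} for the trace and a Gaussian trial state for $E_0$. Using \eqref{osc} again, we get $\int|x|^2d\mu_\beta\le CN^2$. By invariance, the mean of $X_i$ is a scalar $t_i$, and it follows that $|t_i|\le C$.

For a unit vector $e\in\mathbb C^N$, the function $e^\dagger X_ie$ is $N^{-1/2}$-Lipschitz in $x$. A union bound over a $\frac14$-net of the sphere gives
\[
 \mu_\beta\big(\|X_i-t_i\|_{op}>s\big)\le2\cdot9^{2N}e^{-Ns^2/C}.
\]
By \eqref{delta}, we can now fix $M$ so large that $\|\delta\|_{L^2(\mu_\beta)}\to0$.

\textbf{III.} Since $H\ge\tilde H$, the variational principle and the Peierls-Bogoliubov inequality give
\[
 0\le E_0-\tilde E_0\le\int\delta\,d\mu_\infty,\qquad
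 0\le\log\Tr e^{-\beta\tilde H}-\log\Tr e^{-\beta H}\le\beta\int\delta\,d\mu_\beta .
\]
Together with $H\ge\tilde H$ on the singlets, this proves the two claims on partition functions.

For the levels, use the span of the first $d$ multiplets of $\tilde H$ as a trial space. By Proposition~\ref{prop:adj}(a) and (F4), a unit multiplet in this span has $\|\phi_a\|_{L^4}\le e^{t_0K}$. Hence $\langle\phi_a,\delta\phi_a\rangle\le C\|\delta\|_{L^2(\mu_\infty)}\to0$. The min-max principle finishes the proof. \qed

\section{Proof of Proposition~\ref{prop:compl}}\label{app:compl}

Let $\Phi=\varphi\psi_0$ be an equivariant map of norm one with values in any unitary representation, and suppose that its excitation energy is at most $\Lambda$. At diagonal matrices, $\varphi$ takes values in the zero weight space. Expand it there as $\varphi\psi_0=\sum_\nu v_\nu\psi_\nu$, with constant zero weight vectors $v_\nu$. Splitting the gradient into radial and angular parts gives
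\begin{equation}\label{polar}
 \Lambda\ge\sum_\nu(E_\nu-E_0)|v_\nu|^2+\frac1{2N}\,\mathbb E\sum_{i\ne j}\frac{|E_{ij}\varphi|^2}{(x_i-x_j)^2}.
\end{equation}
Here $\mathbb E$ refers to $\psi_0^2$, and $E_{ij}$ acts as a generator of $\mathfrak{gl}_N$.

The terms with $E_\nu-E_0>\Lambda'$ have total squared norm at most $\Lambda/\Lambda'$. By (S1), only a fixed finite set of terms remains. So if an event $\mathcal G$ has probability tending to one under each $\psi_\nu^2$, then
\begin{equation}\label{good}
 \mathbb E\big[\one_{\mathcal G^c}|\varphi|^2\big]\to0,
\end{equation}
uniformly in $\Phi$ and in the representation.

We also need a bound on the Casimir operator $\sum_{i,j}E_{ji}E_{ij}$ of $U(p)$. Let $(m_i)$ be a highest weight with $\sum_im_i=0$, whose positive entries sum to $n'$. The Casimir eigenvalue is
\begin{equation}\label{cas}
 \sum_im_i^2+\sum_{i<j}(m_i-m_j)\ge\sum_{m_i>0\ge m_j}(m_i-m_j)=p\,n' .
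\end{equation}

(b) Let $\mathcal G$ be the event $x_N-x_1\le|I|+1$. By (S2) and \eqref{polar}--\eqref{cas}, we have $\Lambda\ge(1-o(1))|\alpha|/(2(|I|+1)^2)$.

(a) Divide $\{1,\dots,N\}$ into $q$ consecutive blocks $S$ of size $N/q+O(1)$. Let $I_S\subset I$ be the corresponding intervals of $\rho$-mass $1/q$. Since $\rho$ vanishes like a square root at the endpoints, $|I_S|\le Cq^{-2/3}$. Let $\mathcal G$ be the event that the eigenvalues in each block lie within $2Cq^{-2/3}$ of each other. By (S2), it satisfies \eqref{good}.

Let $\Pi$ be the projection onto the vectors invariant under $\prod_SU(S)$. In \eqref{polar}, keep only pairs $i,j$ in the same block, and apply \eqref{cas} to each $U(S)$. On $\mathcal G$, the angular integrand is then at least $C^{-1}q^{1/3}|(1-\Pi)\varphi|^2$. Therefore
\[
 \mathbb E|(1-\Pi)\varphi|^2\le C\Lambda q^{-1/3}+o(1).
\]
For large $q$ and $\Lambda'$, the map $\Phi$ thus lies within $\eta/2$ of $\sum_\nu(\Pi v_\nu)\psi_\nu$, where $\nu$ runs over a fixed finite set.

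By Schur-Weyl duality, the range of $\Pi$ is spanned by the operators $\sigma\cdot(P_{S_1}\otimes\dots\otimes P_{S_n})$, where $P_S$ is the coordinate projection onto $S$. Their Gram matrix converges to $q^{-n}$ times the identity. So the coefficients of $\Pi v_\nu$ in this family are bounded in $N$.

Finally, for a finite combination $f$ of the $f_k$, (S2) gives
\[
 \tfrac1N\Tr\big(P_S-f(X)\big)^2\to\|\one_{I_S}-f\|^2_{L^2(\rho)}
\]
in probability under each $\psi_\nu^2$. By Lemma~\ref{lem:L}, the limit can be made arbitrarily small. The normalised Hilbert-Schmidt norm is multiplicative on tensor products. We can therefore replace every $P_S$ by such an $f(X)$, with total error below $\eta/2$. The result lies in the span of a fixed finite family of the $\Theta_{\sigma,\mathbf k,\nu}$. \qed

\end{document}
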